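# Coaction for Feynman integrals and cuts beyond polylogarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master formula of Abreu, Britto, Duhr, Gardi and Matthew writes a coaction in terms of integrals alone. Master integrals fill the first entry, and integrals over dual contours, taken modulo $i\pi$, fill the second. So far this formula has been available only for families that expand in multiple polylogarithms. We prove it to all orders in $\epsilon$ for Euler integrals expanded around any rational exponents. This covers Feynman integrals at any loop order, including elliptic and Calabi–Yau cases. The dual integrands are rational in $\epsilon$, and the dual contours are ordinary twisted cycles. We construct them for ${}_{p+1}F_p$ with fractional upper parameters, and obtain a three-term diagrammatic coaction for the elliptic sunrise.

## 1. Introduction

The coaction on multiple polylogarithms (MPLs) [1,2] splits a function into pairs of simpler ones, and separates its discontinuities from its derivatives. It was proposed in [3,4] that, on dimensionally regularized integrals, this coaction resums to the master formula

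$$\Delta\int_\gamma\omega=\sum_i\int_\gamma\omega_i\otimes\int_{\gamma_i}\omega . \tag{1}$$

Here $\omega_i$ and $\gamma_i$ are dual bases of integrands and contours, and the second entry is read modulo $i\pi$. For a Feynman diagram, the first entries should be contracted diagrams and the second entries should be cuts. Ref. [4] presents such bases for ${}_{p+1}F_p$ and Appell $F_1$ near integer parameters, and for some two-loop diagrams. More are given in [5,6]. All these examples expand in MPLs.

Brown and Dupont proved the formula for Lauricella functions near integer parameters [7]. Together with Fresán and Tapušković, they have announced that the expansions of general Euler integrals are closed under the motivic coaction [8]. Recently, Claasen et al. proposed a coaction for Feynman integrals beyond MPLs [9]; earlier constructions of this kind include [10]. Beyond MPLs, the second entries in these works are de Rham periods or symbols. The map that identifies de Rham periods with cuts is Brown's de Rham projection [2]. As noted in [9], it has been available only for polylogarithmic Feynman integrals.

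In this article we remove that restriction. We extend the projection to all periods at once, after a choice that is unavoidable outside the polylogarithmic case. We then prove (1), as written, for all Euler integrals with exponents $n_j+a_j\epsilon$ and $n_j,a_j\in\mathbb Q$. The main point is that the choice can be made to respect the Hodge filtration. This forces the dual integrands, which a priori are infinite series in $\epsilon$, to be rational in $\epsilon$.

Section 2 constructs the Hopf algebra of periods modulo $i\pi$. Section 3 proves the master formula and its diagrammatic form. Section 4 finds the dual bases near a point of maximal unipotent monodromy and applies them to ${}_{p+1}F_p$. We end with the equal-mass sunrise.

## 2. Periods and the coaction modulo $i\pi$

**Definitions.** As for MPLs, the coaction acts on motivic periods, which we take in the sense of [2]. Let $Z$ be a smooth irreducible variety over $\overline{\mathbb Q}$, the space of kinematics. It may be a point. Fix a generic $z_0\in Z(\mathbb C)$, and let $k\subset\mathbb C$ be the algebraically closed field of germs of algebraic functions at $z_0$.

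An *object* $M$ is a graded-polarizable variation of mixed Hodge structure on a dense open subset of $Z$, with an algebraic model over $\overline{\mathbb Q}$ for its connection and its Hodge filtration $F$. We extend coefficients to $\overline{\mathbb Q}$, so that eigenspaces of finite groups are also objects. Each object has a Betti fibre $M_B$ over $\overline{\mathbb Q}$ and a de Rham fibre $M_{dR}$ over $k$. Morphisms are strict for $F$.

Let $\mathcal T$ be the Tannakian category generated by $\mathbb Q(-1)=H^1(\mathbb G_m)$ and any countable set of objects, for instance all those of geometric origin. Let $\mathcal G$ and $\mathcal G_{dR}$ be the groups of tensor automorphisms of the two fibre functors. A superscript $1$ denotes the subgroup acting trivially on $\mathbb Q(-1)$.

The ring $\mathcal P$ of motivic periods is the ring of functions on the scheme of tensor isomorphisms $c:M_{dR}\to M_B\otimes k$. It is spanned by

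$$\int_\gamma\omega:\ c\mapsto\gamma(c\,\omega),\qquad \gamma\in M_B^\vee,\quad \omega\in M_{dR}.$$

Evaluation at the comparison isomorphism gives the actual integral. We write $t$ for the motivic $2\pi i$, which is the value of $c$ on $\mathbb Q(-1)$. Put $\mathcal A=\mathcal O(\mathcal G^1_{dR})$. The motivic coaction is

$$\Delta:\mathcal P\to\mathcal P\otimes_k\mathcal A,\qquad (\Delta x)(c,g)=x(cg).$$

In particular $\Delta t=t\otimes1$. The elements of $\mathcal A$ are de Rham periods, and our first task is to represent them by integrals.

**Splittings.** A *splitting* consists of a cocharacter $\mu:\mathbb G_m\to\mathcal G$ over $\overline{\mathbb Q}$, with weight spaces $M_B^j$, and a tensor isomorphism $\tau:M_B\otimes k\to M_{dR}$. We require

$$\tau\Big(\bigoplus_{j\ge r}M_B^j\otimes k\Big)=F^rM_{dR}\qquad\text{for all } M,r, \tag{2}$$

and that $\tau$ send the Betti generator of $\mathbb Q(-1)$ to $dx/x$. We call $j$ the *degree*. Splitting a filtered fibre functor is a classical device [11], and choosing $\tau$ is analogous to choosing a Kolchin–Kovacic reduced form of a differential system [12].

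**Lemma 1.** *Splittings exist.*

*Proof.* Write $\mathcal G=\varprojlim\mathcal G_n$, with algebraic groups $\mathcal G_n$ and surjective transition maps. Deligne's bigrading of a mixed Hodge structure splits $F$ and is compatible with morphisms and tensor products [13]. At $z_0$ it therefore defines a cocharacter $\mu_{\mathbb C}$ of $\mathcal G_{\mathbb C}$. Since maximal tori are conjugate, the conjugacy class of $\mu_{\mathbb C}$ in $\mathcal G_n$ has points over $\overline{\mathbb Q}$. These form one orbit of $\mathcal G_n(\overline{\mathbb Q})$. The orbits surject onto each other, so we can choose a compatible system $\mu$.

Let $T_n$ be the $k$-variety of tensor isomorphisms on the representations of $\mathcal G_n$ that satisfy (2) and the normalization. It has a complex point: compose the inverse comparison isomorphism with an element conjugating $\mu$ to $\mu_{\mathbb C}$, and rescale by $\mu$. So $T_n$ is a torsor under the subgroup of $\mathcal G_n^1$ that preserves the filtration.

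The images of $T_m$ in $T_n$ are orbits of closed subgroups. They form a decreasing chain of nonempty closed sets, which stabilizes. Since $k$ is algebraically closed, $\varprojlim T_n(k)$ is nonempty. ∎

Let $\mathcal Q\subset\mathcal G^1$ be the subgroup preserving the filtration defined by $\mu$. Its Lie algebra is the part of degree $\ge0$. We may replace $(\mu,\tau)$ by $(h\mu h^{-1},\tau h^{-1})$ for $h\in\mathcal G^1(\overline{\mathbb Q})$, or by $(\mu,\tau h)$ for $h\in\mathcal Q(k)$.

**The quotient by $i\pi$.** In the polylogarithmic case, an $r$-fold residue contour is divided by $(2\pi i)^r$ before $i\pi$ is set to zero. We do the same in general. Let $\mathcal P^+$ be the $k$-span of all

$$t^{-r}\int_\gamma\omega,\qquad \gamma|_{M_B^j}=0\ \text{ for } j<r .$$

It contains the periods of every object with $F^0M=M$, and hence all periods of the cohomology of varieties.

**Theorem 1.** *A splitting identifies $\mathcal P$ with $\mathcal A[t,t^{-1}]$ and $\mathcal P^+$ with $\mathcal A[t]$. Hence $\mathcal P^+/(t)\cong\mathcal A$ is a Hopf algebra, and the motivic coaction becomes a map*

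$$\Delta:\mathcal P\to\mathcal P\otimes_k\mathcal P^+/(t).$$

*On mixed Tate objects, $\mathcal P^+\to\mathcal A$ is the de Rham projection of [2], for every splitting.*

*Proof.* The cocharacter $\mu$ has weight one on $\mathbb Q(-1)$. So every $c$ is uniquely of the form $\mu(t)\tau^{-1}g$ with $g\in\mathcal G^1_{dR}$, which gives $\mathcal P=\mathcal A[t,t^{-1}]$. If $\gamma^j$ is the component of $\gamma$ on $M_B^j$, then

$$\int_\gamma\omega=\sum_jt^j\,\gamma^j(\tau^{-1}g\,\omega). \tag{3}$$

The functions $g\mapsto\gamma^j(\tau^{-1}g\,\omega)$ span $\mathcal A$. Thus (3) gives $\mathcal P^+=\mathcal A[t]$.

If $M$ is mixed Tate, then $\mu$ has weight $j$ on $\mathrm{gr}^W_{2j}M$, so $W_{2r}M_B=\bigoplus_{j\le r}M_B^j$. The map $\tau$ preserves $W$ by naturality. It therefore maps $M_B^j\otimes k$ onto $F^j\cap W_{2j}$, and it induces the canonical isomorphism on $\mathrm{gr}^W$. With this identification, the constant term of (3) is the de Rham projection. ∎

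In particular, $\Delta$ restricts to the usual coaction on MPLs. No information in the second entry is lost modulo $i\pi$.

**A remark on the choice.** By Legendre's relation, the period matrix of an elliptic curve has determinant $2\pi i$. It would become singular modulo $i\pi$ if both cycles were kept unchanged, whereas the matrix of de Rham periods is invertible. One cycle must be divided by $2\pi i$, and in a non-isotrivial family no cycle is singled out by the monodromy. The cocharacter $\mu$ makes this choice consistently for all objects.

## 3. Diagrammatic coaction at any loop order

**Twisted integrals.** Let $\overline X$ be a family of smooth projective varieties over a dense open subset of $Z$. Let $D$ be a relative simple normal crossing divisor, and let $f$ be invertible on $X=\overline X\setminus D$. Contours may end on a chosen subdivisor $D'\subset D$. We consider the integrals of $f^\epsilon\omega$, and suppress $f^\epsilon$ in the notation.

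Any integrand $\prod_jf_j^{\,n_j+a_j\epsilon}dx$ with rational $n_j,a_j$ takes this form. One rescales $\epsilon$, passes to an eigenspace on a cyclic cover, and resolves singularities.

Put $u=2\pi i\epsilon$ and $q=e^u$, and let

$$K=\Omega^\bullet_{\overline X}(\log D)(-D')[\epsilon],\qquad \nabla=d+\epsilon\,d\log f\wedge .$$

An *integrand* is an element of $\mathbb H^n(K)\otimes k(\epsilon)$, that is, a twisted form modulo integration by parts, with coefficients rational in $\epsilon$. A *contour* is a twisted cycle with coefficients in $\overline{\mathbb Q}(q)$.

Modulo $\epsilon^m$, the coefficient system is the pullback by $f$ of a symmetric power of the Kummer variation. It is admissible and unipotent. Its graded pieces $\mathbb Q(j)$ have Betti generator $u^j$ and de Rham generator $\epsilon^j$. By Saito's theory [14], its cohomology is an object, and the Hodge filtration is induced by the logarithmic subcomplexes

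$$F^rK=\bigoplus_{j\ge0}\epsilon^j\,\Omega_{\overline X}^{\ge r+j}(\log D)(-D'). \tag{4}$$

See also [15] for this description.

Take the inverse limit over $m$ and divide by torsion. The result $H$ is a *lattice*, by which we mean a pro-object with the following properties:

- $H_B$ is finite free over $\overline{\mathbb Q}[[u]]$, and $H_{dR}$ is finite free over $k[[\epsilon]]$.
- Multiplication by $\epsilon$ is a morphism $H\otimes\mathbb Q(1)\to H$.

Thus $u$ has degree $-1$, $\tau(u)=\epsilon$ and $c(\epsilon)=u/t$. Put $V=H[\epsilon^{-1}]$. By flat base change, $V_{dR}$ is the space of integrands tensored with $k((\epsilon))$, and $V_B^\vee$ is the space of contours tensored with $\overline{\mathbb Q}((u))$.

We define $\int_\gamma\omega\in\mathcal P((\epsilon))$ as $\gamma(c\,\omega)$ with $u$ replaced by $t\epsilon$. Its period is the Laurent expansion of the integral, and $\Delta$ acts on it coefficient by coefficient.

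**Lemma 2.** *Each $F^rH_{dR}$ is finite-dimensional over $k$ and consists of integrands. It vanishes for $r>\dim X$.*

*Proof.* Only $j\le\dim X-r$ contributes to (4), so truncation modulo $\epsilon^m$ does not change $F^rK$ once $m$ is large. For all such $m$, the $r$-th Hodge step is the image of the fixed finite-dimensional space $\mathbb H^n(F^rK)$. The same then holds in the limit and, by strictness, modulo torsion. This space maps to $\mathbb H^n(K)$, and it is zero for $r>\dim X$. ∎

**Statement of the master formula.**

**Theorem 2.** *Fix a splitting of $\mathcal T$. For every family of twisted integrals in $\mathcal T$ there are bases $\omega_i$ of integrands and $\Gamma_i$ of contours, and integers $d_i$, with the following property. Put $\gamma_i=(2\pi i)^{-d_i}\Gamma_i$. Then the coefficients of $\int_{\gamma_i}\omega$ lie in $\mathcal P^+$, and (1) holds for all $\gamma$ and $\omega$, to all orders in $\epsilon$.*

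*Proof.* Choose a basis $b_i$ of $V_B$ that is homogeneous for $\mu$, with degrees $d_i$. For example, lift a homogeneous basis of $H_B/uH_B$. Put $\omega_i=\tau(b_i)$. By (2), $\omega_i$ lies in some $\epsilon^{-m}F^rH_{dR}$. By Lemma 2 it is therefore an integrand.

The universal element $g\in\mathcal G^1_{dR}$ commutes with $\epsilon$. Hence $g\,\omega=\sum_ig_i(\omega)\,\omega_i$ with $g_i(\omega)\in\mathcal A((\epsilon))$, and

$$\Delta\int_\gamma\omega=\sum_i\int_\gamma\omega_i\otimes g_i(\omega). \tag{5}$$

Eq. (5) is the closure property announced in [8], and we do not claim it as new. It remains to identify the second entries.

Write $c=\mu(t)\tau^{-1}g$. Applying $\mu(t)\tau^{-1}$ replaces $\epsilon$ by $u/t$, and $\omega_i$ by $t^{d_i}b_i$. Setting $u=t\epsilon$ gives, for the dual basis $b_i^\vee$,

$$\int_{b_i^\vee}\omega=t^{d_i}g_i(\omega). \tag{6}$$

The field $\overline{\mathbb Q}(q)$ is dense in $\overline{\mathbb Q}((u))$. We can therefore choose contours

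$$\Gamma_i=b_i^\vee+\sum_jm_{ij}(u)\,b_j^\vee,\qquad m_{ij}=O\big(u^{d_i-d_j+1}\big), \tag{7}$$

and these form a basis. By (6),

$$\int_{\gamma_i}\omega=g_i(\omega)+\sum_jm_{ij}(t\epsilon)\,t^{d_j-d_i}g_j(\omega)\equiv g_i(\omega)\pmod t .$$

Inserting this in (5) gives (1). ∎

From now on, *dual bases* means $\omega_i=\tau(b_i)$ together with any $\gamma_i$ for which the last congruence holds. The argument applies equally to subquotients of $H$.

Let $\mathcal P_0\cong\mathcal O(\mathcal G)$ be the $\overline{\mathbb Q}$-span of the periods $\int_\gamma\tau(b)$, with $b$ a Betti class. Then $\mathcal P=\mathcal P_0\otimes_{\overline{\mathbb Q}}k$, so algebraic prefactors can be moved unambiguously to the second entry, as is done for pure MPLs. A discontinuity changes only $\gamma$, and a derivative changes only $\omega$. Eq. (1) thus gives the familiar rules

$$\Delta\,\mathrm{Disc}=(\mathrm{Disc}\otimes\mathrm{id})\Delta,\qquad \Delta\,\partial=(\mathrm{id}\otimes\partial)\Delta . \tag{8}$$

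**Interpretation in terms of diagrams.** Let $G$ be a graph with edge set $E$. We use the standard description of its dimensionally regularized integrals and cuts as twisted periods in the Baikov representation [16]. The inverse propagators $D_e$ are among the coordinates, and $1/f$ is the Baikov polynomial. We omit the usual prefactor, which is grouplike up to normalization.

For $C\subseteq E$, let $X_C\supseteq X$ be the space in which only the poles $D_e=0$ with $e\in C$ are removed. Restriction from $X_C$ to $X$ is a morphism. Its image $V_C\subseteq V$ is spanned by the integrands of the graph $G_C$, in which the other edges are contracted.

A contour is a *cut on $C$* if it annihilates $V_{E\setminus e}$ for every $e\in C$. By Leray's residue sequence, this means that for each $e\in C$ it is homologous to a tube around $D_e=0$. Let

$$\nu_C=\dim\Big(V_C\Big/\sum_{C'\subsetneq C}V_{C'}\Big)$$

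be the number of master integrals in sector $C$. We call the sectors *independent* if $\sum_C\nu_C=\dim V$.

**Corollary.** *If the sectors are independent, there are integrands $\omega^{(a)}_{G_C}$ of $G_C$ and normalized cuts $\gamma_C^{(a)}$ on $C$ such that*

$$\Delta\int_\gamma\omega=\sum_{C\subseteq E}\sum_{a=1}^{\nu_C}\int_\gamma\omega^{(a)}_{G_C}\otimes\int_{\gamma_C^{(a)}}\omega . \tag{9}$$

*Proof.* Each $V_C$ is stable under $\mu$ and respected by $\tau$. Choose homogeneous Betti classes $b_C^{(a)}$ in $V_C$ that form a basis modulo its subsectors. Those with $C'\subseteq C$ span $V_C$, and by independence all of them together form a basis of $V_B$.

Then $\tau(b_C^{(a)})$ is an integrand of $G_C$, and the dual vector annihilates $V_{E\setminus e}$ for $e\in C$. The cuts on $C$ form a subspace defined over $\overline{\mathbb Q}(q)$, so the approximation (7) can be made inside it. ∎

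If the sectors are not independent, order them compatibly with inclusion and count only the new masters at each step. The same proof gives (9), with contours that annihilate all earlier sectors.

## 4. Coaction on hypergeometric functions

We now make the dual bases explicit near a point of maximal unipotent monodromy.

**Dual bases from the differential equation.** Let $Z$ be a curve with coordinate $z$, and put $\theta=z\,\partial_z$. Let $\Lambda$ be a lattice of rank $p+1\ge2$ such that $\Lambda/\epsilon\Lambda$ has irreducible monodromy. Suppose that $F^{d+p+1}\Lambda=0$. Suppose also that some $\omega\ne0$ in $F^{d+p}\Lambda$ is annihilated by a monic operator of order $p+1$,

$$\prod_{j=0}^p(\theta-\rho_j\epsilon)+O(z),\qquad\rho_j\in\mathbb Q, \tag{10}$$

with coefficients polynomial in $\epsilon$ and regular at $z=0$.

By strictness, $\omega$ is not divisible by $\epsilon$, so it generates $\Lambda/\epsilon\Lambda$. Let $N$ be the logarithm of the monodromy around $z=0$. Its eigenvalues are $\rho_ju$, and modulo $u$ it is a single Jordan block. We put $\mathrm{Disc}=N/2\pi i$.

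Define matrices with indices $0,\dots,p$ whose only nonzero entries are $\mathsf f_{j-1,j}=1$ and $\mathsf e_{j+1,j}=(j+1)(p-j)$. They generate $\mathfrak{sl}_2$. For each $\kappa\in k^\times$ there is a unique basis $\omega_0,\dots,\omega_p$ with $\omega_p=\kappa\,\omega$ and

$$\theta\omega_j=\sum_i\omega_iA_{ij},\qquad A=\mathsf f+\sum_{m=0}^pv_m(z,\epsilon)\,\mathsf e^m . \tag{11}$$

This is the Drinfeld–Sokolov form [17]. The equations with $j>0$ express $\omega_{j-1}$ through $\omega_j,\dots,\omega_p$. Comparing the remaining equation with (10) fixes $v_0,v_1,\dots$ in turn.

Take $\kappa$ regular and nonzero at $z=0$. Choose $\Gamma_0\in\Lambda_B^\vee$ with $N^p\Gamma_0\not\equiv0$ modulo $u$, and define

$$\gamma_0=(2\pi i)^{-d}\,\Gamma_0,\qquad\gamma_{i+1}=\mathrm{Disc}\,\gamma_i-\sum_{j\le i}A_{ij}(0)\,\gamma_j . \tag{12}$$

**Theorem 3.** *Suppose that $v_0=O(\epsilon)$, and that at $\epsilon=0$ we have $\int_{\gamma_p}\omega_p\to1$ as $z\to0$. Let $\mathcal T$ be generated by $\Lambda$, by any mixed Tate objects, and by any extensions of these. Then (11) and (12) are dual bases for some splitting.*

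*Proof.* We start from an arbitrary splitting and modify it in four steps.

Choose a Levi subgroup $L\subset\mathcal G$ containing $\mu$ [18]. By the assumption on $\mathcal T$, it acts faithfully on $\Lambda/\epsilon\Lambda\oplus\mathbb Q(-1)$. As an $L$-module, $\Lambda_B=\Lambda_0[[u]]$ with $\Lambda_0\cong\Lambda_B/u\Lambda_B$. Let $\mathfrak g\subset\mathfrak{gl}(\Lambda_0)[[u]]$ be the image of $\mathrm{Lie}\,\mathcal G^1$. Its reduction modulo $u$ is $\mathfrak l=\mathrm{Lie}\,L^1$, and $N\in\mathfrak g$.

By Schmid's theorem [19], the monodromy logarithm has type $(-1,-1)$ on the limit mixed Hodge structure of $\Lambda/\epsilon\Lambda$. Since it is a single Jordan block, the degrees in $\Lambda_0$ are $d,\dots,d+p$, each occurring once.

The operator $\tau^{-1}\theta\tau-\theta$ is a $k$-linear tensor derivation that vanishes on $\mathbb Q(-1)$. So the connection matrix $A^\tau$ in a basis $\tau(b_j)$ lies in $\mathfrak g\otimes k$, with $u$ read as $\epsilon$. By Griffiths transversality, its components have degree $\ge-1$. Let $\phi$ be its component of degree $-1$ at $\epsilon=0$. It is a single Jordan block, since otherwise a proper step of $F$ would be horizontal.

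*Step 1: the monodromy.* An element of $\mathfrak l$ that is a single nilpotent Jordan block lies in a unique Borel subalgebra, so it is regular. All such elements are conjugate. The existence of $\phi$ shows that there is one of degree $-1$ over $\overline{\mathbb Q}$. After conjugating the splitting, we may thus assume that $N$ modulo $u$ has degree $-1$.

Choose a homogeneous basis $b_j$ of $\Lambda_0$ in which this reduction is $\mathsf f$. By the graded Jacobson–Morozov theorem, $\mathsf e\in\mathfrak l$. Since $\mathfrak g$ is stable under $\mu$ and under this $\mathfrak{sl}_2$, it is graded both by powers of $u$ and by matrix diagonals. Compatibly with both gradings,

$$\mathfrak g=[\mathsf f,\mathfrak g]\oplus(\mathfrak g\cap\ker\mathrm{ad}\,\mathsf e).$$

The centralizer of $\mathsf e$ is spanned by its powers. Conjugating by elements of the unipotent radical, order by order in $u$, therefore brings $N$ to the form $\mathsf f+\sum_mc_m(u)\mathsf e^m$.

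A matrix of this form is determined by its characteristic polynomial. Hence $N$ is $A(0)$ with $\epsilon$ replaced by $u$. Moreover $c_m$ is a multiple of $u^{m+1}$, so $N$ is homogeneous of degree $-1$.

*Step 2: the contours.* By Step 1, the functionals $(2\pi i)^{-d-j}b_j^\vee$ satisfy the recursion (12). We can write $\Gamma_0=\psi(N)b_0^\vee$, where $\psi$ is a polynomial over $\overline{\mathbb Q}[[u]]$ that is nonzero at $N=u=0$. Rescale all the $b_j$ so that this value is $1$. Then

$$\gamma_j=\psi(N)\,(2\pi i)^{-d-j}b_j^\vee .$$

By (6), each factor of $N$ or $u$ contributes a factor $t$. So the $\gamma_j$ are dual contours.

*Step 3: the connection.* We now change $\tau$ by elements of $\mathcal Q(k)$. The regular nilpotents $\phi$ and $\mathsf f$ are conjugate under the connected derived group of $L$. They preserve the same flag, so the conjugating element lies in the corresponding Borel subgroup. Both have degree $-1$, so its torus part already conjugates one to the other. This torus commutes with $\mu$, and we may assume $\phi=\mathsf f$.

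Now $A^\tau-\mathsf f$ is lower triangular, and its $j$-th subdiagonal has degree at most $j+1$ in $\epsilon$. For $j=0,1,\dots$ in turn, write the component of this subdiagonal in $[\mathsf f,\mathfrak g]\otimes k$ as $[\mathsf f,x]$. The element $x$ lies on the next subdiagonal and has degree at most $j+1$ in $\epsilon$, so its $\mu$-degrees are $\ge0$.

The gauge transformation $\exp(-x)$ thus comes from $\mathcal Q(k)$. It removes the chosen component and otherwise affects only lower subdiagonals. After finitely many steps, $A^\tau$ has the form (11).

*Step 4: the normalization.* Since $F^{d+p}\Lambda=k\,\omega$, uniqueness in (11) gives $\tau(b_j)=\lambda\,\omega_j$ for some $\lambda\in k^\times$. It suffices to show that the scalar $\lambda$ belongs to $L^1$, since it then lies in $\mathcal Q$.

This is clear if $L^1$ contains all scalars. Otherwise $\mathfrak l$ is traceless, because it is reductive and acts irreducibly. Then $v_0=O(\epsilon)$ forces $\lambda$ to be constant.

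At $\epsilon=0$, the period matrix of the $\tau(b_j)$ on the normalized $b_i^\vee$ is

$$\lambda\,B\,z^{\mathsf f}\,(1+O(z))$$

for a constant matrix $B$. Comparing monodromies shows that $B$ commutes with $\mathsf f$, and the hypothesis on $\int_{\gamma_p}\omega_p$ makes $B$ unipotent. By (6), this period matrix lies in $L^1(\mathbb C)$. Multiplying by $z^{-\mathsf f}$ and letting $z\to0$ gives $\lambda B\in L^1(\mathbb C)$. By Jordan decomposition, $\lambda\in L^1$. ∎

Replacing $N$ by the monodromy minus one, and $u$ by $q-1$, changes nothing modulo $i\pi$. So ordinary discontinuities may be used in (12).

For $p=1$ we have $SL_2\subset L^1$, and its Borel subgroup preserving $F$ lies in $\mathcal Q$. This lets us simplify the dual bases to

$$\omega_0=\kappa^2(\theta-v_0)\,\omega,\qquad\omega_1=\omega,\qquad\gamma_1=\big(\mathrm{Disc}-v_0(0)\big)\gamma_0 . \tag{13}$$

**Generalized hypergeometric ${}_{p+1}F_p$.** Let $a_0,\dots,a_p$ be rational numbers in $(0,1)$, and let $\alpha_j,\beta_j$ be rational. Consider

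$$\omega=(1-zx_1\cdots x_p)^{-a_0-\alpha_0\epsilon}\prod_{j=1}^px_j^{\,a_j-1+\alpha_j\epsilon}(1-x_j)^{-a_j+(\beta_j-\alpha_j)\epsilon}\,dx_j . \tag{14}$$

Its integral over the unit cube is a product of beta functions times ${}_{p+1}F_p(a_j+\alpha_j\epsilon;\,1+\beta_j\epsilon;\,z)$. These families include the complete elliptic integrals and the hypergeometric K3 and Calabi–Yau periods. We check the hypotheses of Theorem 3, with $d=0$.

No upper parameter differs from a lower one, or from $1$, by an integer, even at $\epsilon=0$. The twisted cohomology is therefore the irreducible hypergeometric system of rank $p+1$ [20]. The class $\omega$ is annihilated by

$$\theta\prod_{j=1}^p(\theta+\beta_j\epsilon)-z\prod_{j=0}^p(\theta+a_j+\alpha_j\epsilon),$$

which has the form (10) after division by $1-z$.

At $\epsilon=0$, the integral $\int|\omega|^2$ is the multiplicative convolution of the $p+1$ functions $|x|^{2a_j}|1-x|^{-2a_j}$, evaluated at $1/z$. After multiplication by $|x|^{-\delta}$, with $0<\delta<2\min a_j$, each of them is integrable for the Haar measure of $\mathbb C^\times$. The convolution is thus finite for almost all $z$. Hence $\omega$ is holomorphic on a resolution of the cyclic cover, and $\omega\in F^p$. Lemma 2 gives $F^{p+1}=0$.

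The coefficient of $\theta^p$ in the operator gives

$$\kappa=(1-z)^{(a_0+\dots+a_p)/(p+1)},\qquad v_0=\epsilon\,\frac{z\sum_j\alpha_j-\sum_j\beta_j}{(p+1)(1-z)} .$$

At $\epsilon=0$ the cube is invariant under the local monodromy, so it is an algebraic multiple of $N^p\Gamma_0$. Its period at $z=0$ is $\prod_{j=1}^p\pi/\sin\pi a_j$, an algebraic multiple of $(2\pi i)^p$. Rescaling $\Gamma_0$ by an algebraic number therefore gives the required normalization.

Thus (1) holds for all these functions, with the bases (11) and (12).

**Hypergeometric ${}_2F_1$.** For $p=1$, let $y$ be the integral of (14) over any contour, and let

$$Y=-\int_1^{1/z}x^{a_1-1+\alpha_1\epsilon}(x-1)^{-a_1+(\beta_1-\alpha_1)\epsilon}(1-zx)^{-a_0-\alpha_0\epsilon}\,dx .$$

At $\epsilon=0$ we have $Y=\log z+O(1)$, so this contour can serve as $\gamma_0$. Eq. (13) gives

$$\Delta y=(1-z)^{a_0+a_1}(\theta-v_0)\,y\otimes Y+y\otimes\big(\mathrm{Disc}+\tfrac12\beta_1\epsilon\big)Y . \tag{15}$$

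The case $a_0=a_1=\frac12$ is the expansion around the complete elliptic integrals.

## 5. Discussion

The sunset considered in [4] has one massive line and is polylogarithmic. We can now treat the elliptic case of three equal masses. Set the mass to one, let $z=-1/p^2$ for external momentum $p$, and work in $2-2\epsilon$ dimensions. Normalize the integral as

$$S=\frac{e^{2\gamma_E\epsilon}\,\Gamma(1+2\epsilon)}{6z}\int_\sigma\frac{\mathcal U^{3\epsilon}}{\mathcal F^{1+2\epsilon}}\,\Omega ,$$

$$\mathcal U=x_1x_2+x_2x_3+x_3x_1,\qquad\mathcal F=(x_1+x_2+x_3)\,\mathcal U+x_1x_2x_3/z .$$

Here $\sigma$ is the positive simplex and $\Omega$ is the standard form on $\mathbb P^2$. Let $T=e^{2\gamma_E\epsilon}\Gamma(1+\epsilon)^2$ be the normalized double tadpole. In these variables, the known differential equation [21] is $\mathcal LS=T$, with

$$\mathcal L=(\theta-\epsilon)(\theta-2\epsilon)+z\big[10(\theta+1)(\theta-\epsilon)+(1+2\epsilon)(3-\epsilon)\big]+9z^2(\theta+1)(\theta+1+\epsilon).$$

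At $\epsilon=0$ this is an irreducible elliptic Picard–Fuchs operator, and $S=\frac12\log^2z+O(\log z)$.

**Theorem 4.** *For a suitable splitting, and to all orders in $\epsilon$,*

$$\boxed{\ \Delta S=T\otimes S+S'\otimes\mathrm{Disc}\,S+S\otimes\big(\mathrm{Disc}-\tfrac32\epsilon\big)\mathrm{Disc}\,S\ } \tag{16}$$

*where*

$$S'=(1+z)(1+9z)\,\theta S-\tfrac12\epsilon\,(3+10z-9z^2)\,S .$$

The first entries are the double tadpole and two sunrise master integrals. The last two second entries are maximal cuts, since $\mathrm{Disc}$ annihilates the tadpole.

*Proof.* The prefactor $e^{2\gamma_E\epsilon}\Gamma(1+2\epsilon)$ is grouplike, so we omit it.

*The lattice.* Blow up the three coordinate points of $\mathbb P^2$, and then the three points where the curves $\mathcal U=0$ and $\mathcal F=0$ still meet. Let $D'$ consist of the coordinate lines and the first three exceptional curves. Then $\sigma$ is a relative cycle. The form $\omega=\Omega/(6z\mathcal F)$ has only a simple pole along $\mathcal F=0$, so $\omega\in F^2$. Let $\Lambda'$ be the part of $H$ that is alternating under permutations of the $x_i$. It contains $\omega$.

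The function $f=\mathcal U^3/\mathcal F^2$ has orders $3,-2,1,2$ along the two curves and the two kinds of exceptional curves. None of these is zero. For generic $\epsilon$, the cohomology of the affine surface $\mathcal U\mathcal F\ne0$ relative to the lines therefore agrees with its compactly supported version. By Artin vanishing it lies in degree two.

We find the rank of $\Lambda'$ from the Lefschetz formula on the torus with the two curves removed. The fixed loci have the following Euler characteristics:

- For the identity, we remove a conic with three punctures and a cubic with six. This gives $7$.
- A transposition fixes $\mathbb G_m$ minus three points, which gives $-3$.
- A three-cycle fixes only $(1:1:1)$, which gives $1$.

The alternating part thus has rank $(7+9+2)/6=3$.

*The tadpole.* The boundary lines contribute a constant mixed Tate sublattice of rank one. Let $\Lambda^{\rm tad}$ be its saturation, and put $\Lambda=\Lambda'/\Lambda^{\rm tad}$.

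At $\epsilon=0$, the functions $S,\theta S,1$ are linearly independent over $k$, because $\mathrm{Disc}\,S\ne0$ and $\mathcal L$ is irreducible. So $\omega,\theta\omega,\mathcal L\omega$ form a basis of $\Lambda'_{dR}$, and integration over $\sigma$ is injective on it. It follows that $\mathcal L\omega$ is horizontal. The quotient by it is irreducible, so it generates $\Lambda^{\rm tad}$.

Since $\int_\sigma\mathcal L\omega=1+O(\epsilon)$ and $\pi$ is transcendental, $\Lambda^{\rm tad}/\epsilon\Lambda^{\rm tad}=\mathbb Q(0)$. The operator $\mathcal L$ has total degree two in $\theta$ and $\epsilon$, so $\mathcal L\omega\in F^0$. Hence, for any splitting, $\mathcal L\omega=\tau(b)$ for a generator $b$ of degree zero with $\sigma(b)=1+O(u)$.

*The dual bases.* Apply Theorem 3 to $\Lambda$, with $p=d=1$ and $\Gamma_0=N\sigma$. The coefficients of $\theta^2$ and $\theta$ in $\mathcal L$ give

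$$\kappa^2=(1+z)(1+9z),\qquad v_0=\frac{\epsilon\,(3+10z-9z^2)}{2\kappa^2}.$$

The normalization holds because $\mathrm{Disc}^2S\to1$ at $\epsilon=0$.

As $F^1\Lambda^{\rm tad}=0$, the two integrands (13) lift uniquely to $F^1\Lambda'$. Their lifts are $\kappa^2(\theta-v_0)\omega$ and $\omega$, with dual contours $\mathrm{Disc}\,\sigma$ and $(\mathrm{Disc}-\frac32\epsilon)\mathrm{Disc}\,\sigma$. Finally, the three degrees are $0,1,2$, so $\sigma$ satisfies (7) as the contour dual to $\mathcal L\omega$. Eq. (1) now gives (16). ∎

The formula can be checked at large momentum. There $S\sim\epsilon^{-2}(\frac12X_0-X_1+\frac12X_2)$, where $X_j$ is $z^{j\epsilon}$ times a grouplike ratio of gamma functions, and $X_0=T$. Both $\theta$ and $\mathrm{Disc}$ multiply $X_j$ by $j\epsilon$. Substitution reduces (16) to $\Delta X_j=X_j\otimes X_j$, as required.

Theorem 2 holds for arbitrary geometries, but it is an existence statement, and we have constructed the bases only in the setting of Theorem 3. Beyond MPLs they also depend on the splitting. Once $\mu$ is fixed, the remaining freedom is the group $\mathcal Q$. It acts on each family through a finite-dimensional group, by Lemma 2, and it is trivial for MPLs. A natural next step is to find the dual bases explicitly for diagrams with several scales, such as banana graphs with unequal masses.
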